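\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}

\title{Minimal Reversible Nonsymmetric Rings:\\ All Residue Fields, and the Classification for Odd Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Szabo proved that a smallest reversible nonsymmetric ring has 256 elements. Moore and Szabo found the least order of such a ring among the powers of each prime $p$, and Grau Ribas and Oller-Marc\'en classified the minimal rings for $p=2$ by computer. Here the minimal rings are classified for every odd prime. There are 8 if $p\equiv1\pmod 3$ and 215 if $p=3$, and a quartic formula gives their number for the remaining primes. The least order is also found for every finite residue field $\F_q$. It is $q^6$ if $q$ is a cube, $q^7$ if $q$ is not a cube and $q\equiv1\pmod3$, and $q^8$ otherwise.
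\end{abstract}
\noindent keywords: finite rings, local rings, reversible rings, symmetric rings, minimal rings

\section{Introduction and Overview}
Following Cohn \cite{cohn}, a ring is called \emph{reversible} when $ab=0$ forces $ba=0$. Lambek's \emph{symmetric} rings \cite{lambek} are those in which $abc=0$ forces $bac=0$. For rings with identity the second condition implies the first, and Marks \cite{marks} showed that the group algebra $\F_2Q_8$ separates them. Szabo \cite{szabo} proved that no ring with fewer than 256 elements does so, and asked for a list of all the minimal examples.

Two advances have followed. Moore and Szabo showed that the least order of a reversible nonsymmetric ring among the powers of a prime $p$ is $p^7$ if $p\equiv1\pmod3$ and $p^8$ otherwise. We quote their result from \cite[Section 1]{go}, where it is noted that they do not classify the minimal rings. Grau Ribas and Oller-Marc\'en \cite{go} found by an exhaustive computation that there are 186 examples of order $2^8$.

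We complete the classification for all primes. By Theorem \ref{thm_class}, the number of minimal rings for an odd prime $p$ is
\[
\begin{cases}
8&\text{if }p\equiv1\pmod 3,\\
215&\text{if }p=3,\\
(4p^4+10p^3+25p^2+75p+44)/6&\text{if }p\equiv5\pmod{12},\\
(4p^4+10p^3+25p^2+75p+38)/6&\text{if }p\equiv11\pmod{12}.
\end{cases}
\]
The proof describes the rings and uses no machine computation. Its first step, Theorem \ref{thm_order}, finds the least order of a local example with any prescribed residue field $\F_q$, together with the possible radical layers. When $q$ is prime, the order is that of Moore and Szabo. When $q$ is a cube, a field automorphism of order three produces examples of length 6, shorter than any with prime residue field.

Several ideas are borrowed. The division into cases by radical layers and the normalization in Proposition \ref{prop_232} come from \cite{szabo}. Passing through the associated graded ring is also the plan of \cite{go}. The determinantal cubic in Proposition \ref{prop_331} is the point scheme of Artin, Tate and Van den Bergh \cite{atv}; see \cite{ms} for cyclic trilinear forms over algebraically closed fields. The relations in Proposition \ref{prop_2221} are familiar from local algebras of dihedral and quaternion type \cite{erdmann}.

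Section \ref{sect_prelim} collects the tools, Section \ref{sect_order} finds the minimal orders, and Section \ref{sect_class} gives the classification. The examples showing that the bounds are attained are in Section \ref{sect_ex}.

\section{Preliminaries}\label{sect_prelim}
Rings have an identity and, apart from auxiliary constructions, are finite. For a local ring $R$, let $J$ be its radical, $F=R/J=\F_q$, and $p$ the characteristic of $F$. Put $d_i=\dim_FJ^i/J^{i+1}$, and let $K$ be the largest integer with $J^K\ne0$. The \emph{type} of $R$ is $(d_1,\dots,d_K)$ and its \emph{length} is $1+\sum d_i$. The associated graded ring is $G$, and its components of degrees $1,2,3$ are $V,W,U$. We often use the same letter for an element and its class, and we write $[a,b]=ab-ba$.

In a reversible ring, a zero product remains zero when its factors are rotated cyclically. It therefore remains zero when factors are inserted or unit factors are deleted. In particular, the left and right annihilators of a set $X$ coincide and form an ideal $\ann X$. We use these facts without comment. A finite reversible ring is a product of local rings \cite[Proposition 2.3]{szabo}.

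A \emph{witness} is a triple $(a,b,c)$ with $abc=0\neq bac$. In a reversible ring, rotating a witness or multiplying its entries by units gives another witness, and no entry of a witness is a unit. Hence $K\geq3$ in a local reversible nonsymmetric ring.

A finite local ring contains a Galois ring $\Lambda$ with $\Lambda/p\Lambda=F$, and $\operatorname{Aut}\Lambda=\operatorname{Aut}F$ \cite{ragh}. Since $\Lambda\otimes\Lambda\cong\prod_\sigma\Lambda$, we have
\[
R=\bigoplus_{\sigma\in\operatorname{Aut}F}R_\sigma,\qquad R_\sigma=\{a: a\mu=\sigma(\mu)a\text{ for all }\mu\in\Lambda\},
\]
and the components of $a$ lie in the bimodule $\Lambda a\Lambda$. Elements of $R_\sigma$ are called \emph{pure} of \emph{weight} $\sigma$. Weights multiply, and every ideal is spanned by pure elements. Insertion of factors gives the following.

\begin{lemma}\label{lem_pure}
In a local reversible ring, a zero product remains zero when a factor is replaced by one of its components. If there is a witness, there is one with pure entries.
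\end{lemma}

\begin{lemma}\label{lem_one}
If $d_j=1$, then $d_i\le1$ for all $i\geq j$.
\end{lemma}
\begin{proof}
A product $x_1\cdots x_j$ of pure elements of $J$ spans $J^j/J^{j+1}$. For $i\geq j$ it follows that $J^{i+1}=x_1J^i+J^{i+2}$, so $d_{i+1}\le d_i$.
\end{proof}

For a local reversible ring with $K\geq3$, put
\[
P=\ann J^{K-1},\qquad \bar V=J/P,\qquad Y=J^{K-1}/(J^{K-1}\cap\ann J).
\]
The product $\bar V\times Y\to J^K$ is nondegenerate, so $\dim\bar V=\dim Y$ when $d_K=1$. Part (b) below is the classical argument for reflexive sesquilinear forms.

\begin{lemma}\label{lem_top}
\textup{(a)} If $\dim Y=1$, a product of $K$ elements of $J$ is nonzero exactly when no factor lies in $P$.

\textup{(b)} Suppose $d_K=1$, $\dim\bar V\geq2$, and $\bar V$ has a single weight $\sigma$. Then $\sigma^K=1$. If $\sigma=1$, there is $\lambda\in F$ with $\lambda^K=1$ and $wa=\lambda aw$ for all $a\in J$ and $w\in J^{K-1}$.
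\end{lemma}
\begin{proof}
(a) Every $w\in J^{K-1}\setminus\ann J$ has annihilator $P$. So in a nonzero product of $K$ elements of $J$, the first factor may be replaced by any element of $J\setminus P$. By rotation, so may every factor. Conversely, a factor in $P$ makes the product zero.

(b) The space $Y$ has weight $\sigma^{K-1}$. Let $J^K=Fu$, and choose bases of $\bar V$ and $Y$ with $x_iw_j=\delta_{ij}u$. Then $w_jx_i=\delta_{ij}\lambda_iu$ with $\lambda_i\ne0$. For $i\neq j$ and $t\in F$ we have $(x_i-\sigma(t)x_j)(tw_i+w_j)=0$. Reversing gives $t\lambda_i=\sigma^K(t)\lambda_j$. Thus all $\lambda_i$ are equal and $\sigma^K=1$. When $\sigma=1$, rotating a nonzero product $K$ times gives $\lambda^K=1$.
\end{proof}

\begin{lemma}\label{lem_pencil}
\textup{(a)} An additive group of linear maps of rank at most one, whose images do not lie in a single line, vanishes on a hyperplane.

\textup{(b)} Let $A\times B\to C$ be a product of two-dimensional spaces, linear in $A$ and semilinear in $B$, whose values span $C$. If three pairwise independent vectors of $A$ each kill a nonzero vector of $B$, then all of $A$ kills some nonzero vector of $B$.
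\end{lemma}
\begin{proof}
Two rank one maps with different images and different kernels have a sum of rank two. This gives (a). In (b), the determinant is a quadratic form on $A$ vanishing on three lines. Hence it is zero, and (a) applies.
\end{proof}

The next criterion is proved as in \cite[Lemma 4.1]{grau}.

\begin{lemma}\label{lem_crit}
Let $R$ be local. Suppose that nonzero homogeneous $a,b\in G$ satisfy $ab\neq0$ when $\deg a+\deg b<K$, and that $ab=0$ implies $ba=0$ when $\deg a+\deg b=K$. Then $R$ is reversible.
\end{lemma}
\begin{proof}
If two nonzero elements of $R$ have product zero, their leading terms have total degree at least $K$. Their products in both orders can then be computed in $G$.
\end{proof}

\section{Minimal Rings with a Given Residue Field}\label{sect_order}
\begin{theorem}\label{thm_order}
The least order of a local reversible nonsymmetric ring with residue field $\F_q$ is $q^{\ell(q)}$. The value of $\ell(q)$ and the types occurring at that order are exactly as follows.
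\[
\begin{array}{l|c|l}
q&\ell(q)&\text{types}\\\hline
\text{a cube}&6&(2,2,1)\\
\text{not a cube, }q\equiv1\pmod3&7&(2,3,1)\\
\text{not a cube, }q\not\equiv1\pmod3&8&(2,3,2),\ (3,3,1),\ (2,2,2,1)
\end{array}
\]
\end{theorem}

The proof follows two propositions, in which $R$ is local and reversible.

\begin{proposition}\label{prop_long}
If $K\geq4$, $d_3=1$ and $\min(d_1,d_2)\le2$, then $R$ is symmetric.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem_one} and \ref{lem_top}(a), there is a pure $x\in J$ with $x^K\ne0$. Every nonzero element of $J^3$ is a unit times a power of $x$. Put $X=\sum_{i\geq1}\Lambda x^i$, $A=\ann x^2$ and $A_0=\ann J^2$. From $J^3=Xx^2$ we obtain
\[
J=X+A,\qquad AJ^3=0,\qquad AJ^2\subseteq J^3\cap\ann J=J^K.
\]
Also $J^2=Xx+AJ+JA$, and hence $A\cap J^2\subseteq A_0$.

We claim that $\dim A/A_0\le1$. Since $x^K\neq0$, we have $x\notin A+J^2$ and $x^2\notin A+J^3$. The first fact proves the claim if $d_1\le2$. If $d_2\le2$, the second gives $J^2=Xx+\Lambda w$ for some $w\in A\cap J^2$, and $a\mapsto aw$ embeds $A/A_0$ in $J^K$.

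A product of three elements of $J$ depends only on their classes modulo $A_0$. If $A=A_0$, every nonzero class contains a unit times a power of $x$, so there is no witness.

Otherwise $A=\Lambda y+A_0$ with $y$ pure, and $yw\ne0$ for some $w\in A\cap J^2$. Both $xw$ and $yw$ lie in $J^K$. So there are $\mu,\nu\in\Lambda$ with
\[
(x^2+y)(\mu x^{K-2}-w)=0=(x+y)(\nu x^{K-1}-w).
\]
In neither product does $y$ kill the second factor. By Lemma \ref{lem_pure}, $x^2$, $y$ and $x$ all have the same weight. Thus $x$ and $y$ commute with $\Lambda$. For $a,b,c\in X+\Lambda y$ we now have $[a,b]c\in\Lambda[x,y]y$. Write $yxy=\beta x^K$ with $\beta\in\Lambda$. Then $(x+y)(xy-\beta x^{K-1})=0$, and reversing gives $[x,y]y=0$. Again there is no witness.
\end{proof}

\begin{proposition}\label{prop_short}
Suppose $K=3$ and $R$ is nonsymmetric.

\textup{(a)} The entries of a witness are pairwise independent in $\bar V$, and $\dim Y\geq2$. If $\dim\bar V=2$, then $\bar V$ has a single weight.

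\textup{(b)} If $d_2=2$, then $d_3=1$.

\textup{(c)} Suppose $d_3=1$, $\dim\bar V=2$ and $q$ is not a cube. Then there is a primitive cube root of unity $\omega\in F$ with $wa=\omega aw$ for all $a\in J$ and $w\in J^2$. Moreover, some $v\in J\setminus P$ satisfies $v^2J=0$ and $v^2\notin J^3$. In particular $d_2\geq3$.
\end{proposition}
\begin{proof}
(a) Let $(a,b,c)$ be a witness. None of its entries lies in $P$. If $b$ were a unit multiple of $a$ modulo $P$, both $abc=0$ and $bac=0$ would be equivalent to $a^2c=0$. Rotation handles the other pairs. Three pairwise independent pure vectors in a plane have the same weight. Finally, $\dim Y=1$ is excluded by Lemma \ref{lem_top}(a).

(b) Here $Y=W$. Suppose $d_3\geq2$. Left multiplications by elements of $V$ are right linear maps $V\to W$. If all had rank at most one, Lemma \ref{lem_pencil}(a) would give $\dim\bar V\le1$. Hence $xV=W$ for some $x\in V$. Then $U=WV=xW$, so $d_3=2$ and $x$ acts injectively on $W$. If $xv=0$ in $W$, it follows that $vV=0$. Thus $\dim\bar V=2$.

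For a witness $(a,b,c)$ we have $bc\ne0$ in $W$. Otherwise $cbb=cbc=0$, and since $b,c$ span $\bar V$ we would get $cba=0$. So $a,b,c$ kill the nonzero vectors $bc,ca,ab$, respectively. Lemma \ref{lem_pencil}(b) now contradicts $Y=W$.

(c) The field $F$ has no automorphism of order three. By Lemma \ref{lem_top}(b), $\bar V$ has weight 1 and $wa=\omega aw$ with $\omega^3=1$. A cyclically invariant trilinear form on a plane is symmetric, so $\omega\ne1$. In particular, all cubes of elements of $J$ vanish.

Let $x,y$ be a basis of $\bar V$, and write $J^3=Fu$, $x^2y=\alpha u$ and $y^2x=\beta u$. For $v=sx+ty$,
\[
v^2x=-t(s\alpha-t\beta)u,\qquad v^2y=s(s\alpha-t\beta)u.
\]
So $v^2J=0$ for some $v\in J\setminus P$. Suppose $v^2\in J^3$. Choose $w,w'\in J^2$ with $v(v+w)=0$ and $vw'\ne0$. Then $(v+w')(v+w-\omega w')=0$, while the reverse product is $(1-\omega^2)vw'\ne0$. Hence $v^2\notin J^3$, and $d_2>\dim Y=2$.
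\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_order}]
Let $R$ be local, reversible and nonsymmetric, of length at most 8.

Suppose $K\geq4$. If $d_3=1$, Proposition \ref{prop_long} gives $d_1,d_2\geq3$ and length at least 9. So $d_3\geq2$, and by Lemma \ref{lem_one} the type is $(2,2,2,1)$.

Suppose $K=3$, and apply Proposition \ref{prop_short}. We have $d_1,d_2\geq2$, so the length is at least 6, with equality only for $(2,2,1)$. If $d_3\geq2$, the type is $(2,3,2)$. If $d_3=1$ and $\dim\bar V\geq3$, it is $(3,3,1)$. In the remaining case either $q$ is a cube, or $q\equiv1\pmod3$ and $d_2\geq3$. The latter gives length at least 7, with equality only for $(2,3,1)$.

Examples \ref{ex_trace}--\ref{ex_szabo} realize all the listed types.
\end{proof}

\section{Classification of the Minimal Rings for Odd Primes}\label{sect_class}
\begin{theorem}\label{thm_class}
Let $p$ be an odd prime. Put $\eta=1$ if $p\equiv1\pmod4$ and $\eta=0$ otherwise. The reversible nonsymmetric rings of least $p$-power order are local with residue field $\F_p$. If $p\equiv1\pmod3$, they have order $p^7$ and form $8$ isomorphism classes. Otherwise they have order $p^8$, and the numbers of classes are as follows.
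\[
\begin{array}{c|c|c}
\text{type}&p=3&p\equiv2\pmod3\\\hline
(2,3,2)&23&2\\
(3,3,1)&138&(2p^4+2p^3+8p^2+24p-2)/3\\
(2,2,2,1)&54&(2p^3+3p^2+9p+10)/2+\eta\\\hline
\text{total}&215&(4p^4+10p^3+25p^2+75p+38)/6+\eta
\end{array}
\]
\end{theorem}

We take the types in turn and prove the theorem at the end of the section. From now on $F=\F_p$ with $p$ odd. The rings being counted are local, reversible and nonsymmetric, and are counted up to isomorphism. After Proposition \ref{prop_231} we assume $p\not\equiv1\pmod3$, so cubing is bijective on $\F_p$ and on $\F_{p^3}$.

In each case no nonzero element of $V$ will be central in $G$, so $p\in J^2$. When $K=3$ this gives $pJ^2=0$. We then call lifts $x_i\in J$ of a basis of $V$ \emph{exact} if every quadratic relation between their classes in $G$ holds in $R$. Exact generators identify $J^2$ with $W\oplus U$, and identify $p$ with a central element $\pi\in W\oplus U$ of $G$.

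The pair $(G,\pi)$ determines $R$, and every central $\pi\in W\oplus U$ arises from a ring. To see this, replace the components $F$ and $V$ of $G$ by $\Z$ and $\bigoplus\Z x_i$, and factor out $p-\pi$. The ideal generated by this element is spanned by $p-\pi$ and the $px_i-\pi x_i$. So the quotient has associated graded ring $G$, and it maps onto any ring with the given data. Note also that when $K=3$, the existence of a witness in $J$ depends only on $G$.

\begin{proposition}\label{prop_231}
For $p\equiv1\pmod3$ there are $8$ rings of type $(2,3,1)$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop_short}(c), there are generators $x,y$ such that $y^2$ spans the kernel of $W\to Y$. Then $x^3=0$ and $u=x^2y\ne0$. The element $yx-\omega xy$ kills $J$, so it lies in $Fy^2+Fu$. Replacing $x$ by $x+ty$ adds $t(1-\omega)y^2$ to it. Replacing $x$ by $x+w$ with $w\in J^2$ adds $(1-\omega^2)yw$. So we may assume $yx=\omega xy$. These generators are exact, and $G$ is the algebra $Q_\omega$ of Example \ref{ex_quantum}.

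Since $\omega\ne1$, the element $\pi$ is central exactly when it kills $V$, that is, when $\pi=\alpha y^2+\beta u$. Replacing $y$ by $y+tx^2$ preserves the relation and adds $t(1+\omega^2)u$ to $y^2$. After also scaling $y$, we have
\[
\pi\in\{0,\ u,\ y^2,\ \varepsilon y^2\},
\]
where $\varepsilon$ is a fixed nonsquare. These four rings are distinct, because $Fy$ is the only line of $V$ whose square kills $J$. The constant $\omega$ is an invariant and has two possible values. All eight rings are reversible and nonsymmetric by Example \ref{ex_quantum} and Lemma \ref{lem_crit}.
\end{proof}

\begin{proposition}\label{prop_232}
There are $2$ rings of type $(2,3,2)$ if $p\equiv2\pmod3$, and $23$ if $p=3$.
\end{proposition}
\begin{proof}
Scale a witness so that $a+b+c=0$ in $V$, and let $\theta\in GL(V)$ send $a\mapsto b\mapsto c\mapsto a$. In $G$ put $z=[b,a]=[c,b]=[a,c]$. The elements
\[
A=cba=za=cz,\qquad B=acb=zb=az,\qquad C=bac=zc=bz
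\]
are nonzero, and $vz=z\theta(v)$ for $v\in V$. By reversibility the kernel of $v\mapsto zv$ is $\theta$-stable. So either (i) $A$ and $B$ are independent, or (ii) $p=3$ and $A=B=C$.

The tensors $ab,bc,ca,z$ form a basis of $V\otimes V$. Write the quadratic relation of $G$ as $r=\alpha ab+\beta bc+\gamma ca+\delta z$. Taking commutators with $a$ and $b$ gives
\[
(\gamma-\delta)A=(\alpha-\delta)B=(\beta-\delta)C.
\]
Since $z\ne0$ in $W$, we may take $r=ab+bc+ca+\delta z$, with $\delta=1$ in case (i).

\emph{Case (i).} Here $r=-(a^2+ba+b^2)$, and $ab,bc,ca$ is a basis of $W$. Choose $v\in V$ outside the lines of $a,b,c$, and a nonzero $w\in W$ with $vw=0$. The tensors $a\otimes bc$, $b\otimes ca$, $c\otimes ab$ and $v\otimes w$ are independent, so they span the kernel of $V\otimes W\to U$. By reversibility there is a linear map $T$ on $U$ with $w'v'=T(v'w')$ for all $v'\in V$ and $w'\in W$. On $U=zV$ it acts as $\theta^{-1}$, so $T^2+T+1=0$.

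Put $e=a^2b$. Then $(T-1)^2e=(T-1)B=A-B\ne0$, so $p\neq3$. Thus $T$ has no nonzero fixed vector, and $a^3=b^3=0$. Together with $ab(a+b)=0$, this identifies $G$ with the algebra of Example \ref{ex_szabo}.

Adding $ca$ to the lift of $a$, or to the lift of $b$, changes $a^2+ba+b^2$ by $e$ or by $-T^2e$, respectively. These span $U$, so exact generators exist. A central element of $W$ is killed by $V$. It is therefore zero, since $a$ sends $ab,bc,ca$ to $e,0,-Te$ and $b\cdot bc=T^2e$. Hence $\pi\in U$.

The kernel of $V^{\otimes3}\to U$ is the direct sum of $r\otimes V$ and the symmetric tensors. Every $g\in F[\theta]^*\cong\F_{p^2}^*$ multiplies the $\theta$-invariant tensors $r$ and $z$ by $\det g$. So $g$ is an automorphism of $G$, and it acts on $U\cong V$ as $g^{p+2}$. As $\gcd(p+2,p^2-1)=1$, all nonzero $\pi$ are equivalent. This gives two rings.

\emph{Case (ii).} Put $x=a-b$, $y=a$ and $m=xy^2$. Then $z=yx-xy$ is central in $G$, with $zx=0$ and $zy=B$, and $r=\delta z-x^2$. Using $abc=0$ we find
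\begin{gather*}
x^3=0,\qquad x^2y=xyx=yx^2=\delta B,\qquad y^3=(\delta-1)B,\\
xy^2=m,\qquad y^2x=m-B,\qquad yxy=m+B.
\end{gather*}
For each $\delta\in\F_3$ this table kills $rV$ and $Vr$. It therefore defines an algebra of type $(2,3,2)$ with witness $(a,b,c)$. In it $wv=T(vw)$, where $TB=B$ and $Tm=m-B$.

The three algebras are distinct: $r$ has rank one only for $\delta=0$, and all cubes from $V$ vanish only for $\delta=1$. Their graded automorphisms are the maps $\pm\theta^i$. Indeed, these preserve the table, and every automorphism preserves $Fx$. The only other coset to consider is that of $(x,y)\mapsto(-x,y)$, which interchanges $b$ and $c$ and so is not an automorphism. We have $\theta B=B$ and $\theta m=m+\delta B$.

Adding $w,w'\in J^2$ to lifts of $x,y$ changes $x^2$ by $(1+T)(xw)$ and changes $z$ by $(T-1)(xw'-yw)$. For fixed $w$, the latter ranges over $FB$. If $\delta\ne0$, then $xW=U$, so exact generators exist. Lemma \ref{lem_crit} gives reversibility for every $\pi$.

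If $\delta=0$, then $U=xW\oplus Wx$, so $(x+w)(x+w')=0$ for some $w,w'\in J^2$. Reversing gives $xw=xw'$, so $(x+w)^2=0$ and exact generators again exist. Conversely, suppose $x^2=0$. A zero product of two elements of $J\setminus J^2$ is, up to signs, of the form $(x+w)(x+w')$. This vanishes exactly when $xw=xw'=0$. So the ring is reversible.

For every $\delta$, the central elements of $W\oplus U$ are $\pi=\kappa z+u$ with $\kappa\in F$ and $u\in U$. Changing the exact lifts changes $u$ by an arbitrary element of $\kappa FB$. Each of $\kappa=\pm1$ therefore gives two rings. For $\kappa=0$ we count the orbits of $\{\pm\theta^i\}$ on $U$. There are three if $\delta\ne0$ and five if $\delta=0$. The total is $7+7+9=23$.
\end{proof}

Now consider type $(3,3,1)$. By Proposition \ref{prop_short} and Lemma \ref{lem_top}(b), the product $V\times W\to U$ is nondegenerate and $J^2$ is central. Identifying $U$ with $F$, we describe $G$ by the cyclically invariant form $f(a,b,c)=abc$, taken up to a scalar. Write $f=f_++f_-$ with $f_+$ symmetric and $f_-$ alternating. Nonsymmetry requires $f_-\ne0$. Conversely, every cyclic form with $f_-\neq0$ defines such an algebra $G=F\oplus V\oplus V^*\oplus F$, and its commutator map $\bigwedge^2V\to W$ is bijective.

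Let $\Gamma\le GL(V)$ be the group preserving $f$ up to scalars. It acts on $W$ as on $V^*\otimes\det$, and on $U$ by $\det$.

\begin{lemma}\label{lem_331}
The rings with associated graded ring $G$ correspond to the orbits of $\Gamma$ on $W\oplus U$. They are reversible and nonsymmetric exactly when $f_+\ne0$ and
\begin{equation}\tag{$*$}
ab\ne0\text{ in }W\text{ whenever }a,b\in V\text{ are independent.}
\end{equation}
\end{lemma}
\begin{proof}
In such a ring $J^2$ is central, so commutators of elements of $J$ depend only on their classes in $V$. They span a canonical complement $W'$ of $U$ in $J^2$. For lifts $x_i$ of a basis, the $U$-components of the $x_ix_j$ form a symmetric matrix. Adding $w_i\in J^2$ to $x_i$ adds the matrix $(x_iw_j+x_jw_i)$, which can be any symmetric matrix. So exact generators exist. They all give the splitting $W'\oplus U$, which proves the first statement.

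If $a\neq0$ and $ab=0$ in $W$, the vectors $a,b$ have lifts with product zero. Reversibility then gives $[a,b]=0$, so $a$ and $b$ are dependent. Conversely, lifts of dependent vectors commute. Thus reversibility is equivalent to $(*)$.

Assume $(*)$. If $f_+=0$, there is no witness. If there is no witness and $a,b$ are independent, then $ab$ and $ba$ are proportional in $W$. Both are then multiples of $[a,b]$, so $aba=0$. Hence $a^2=0$ in $W$ for all $a$, and $f_+=0$.
\end{proof}

\begin{proposition}\label{prop_331}
There are $138$ rings of type $(3,3,1)$ if $p=3$, and $(2p^4+2p^3+8p^2+24p-2)/3$ if $p\equiv2\pmod3$.
\end{proposition}
\begin{proof}
We list the forms allowed by Lemma \ref{lem_331} and then count orbits. Let $M(a)=f(a,\cdot,\cdot)$ and $\Delta(a)=\det M(a)$. The left and right kernels of $M(a)$ are $\{b:ab=0\}$ and $\{c:ca=0\}$. By $(*)$, every zero $a\in V$ of $\Delta$ satisfies $a^2=0$.

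\emph{Case I: no nonzero vector has square zero.} The plane cubic $\Delta=0$ has no rational point. An absolutely irreducible cubic over a finite field has one, so this cubic is a triangle of conjugate lines. Its vertices give a basis $e_0,e_1,e_2$ over $\F_{p^3}$, with Frobenius acting by $e_i\mapsto e_{i+1}$.

We claim that $e_0e_k=0$ for some $k$. If $M(e_0)$ has rank at most one, its left kernel contains a projective line. This line lies in $\Delta=0$, so it contains a vertex. Otherwise let $b$ and $c$ span the left and right kernels. The derivative of $\Delta$ at $e_0$ is a nonzero multiple of $f(\cdot,b,c)$, so $e_0b=bc=ce_0=0$. The same formula shows that $b$ is a singular point of $\Delta=0$ if $M(b)$ has rank two, and for lower rank this is automatic. So $b$ is a vertex, proving the claim.

Thus $e_ie_{i+k}=0$ for all $i$, and $f(e_i,e_i,e_j)=0$ for $i\ne j$. The form is determined by
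\[
\alpha=f(e_0,e_1,e_2)\in F,\quad \beta=f(e_0,e_2,e_1)\in F,\quad \gamma=f(e_0,e_0,e_0)\in\F_{p^3},
\]
and $\alpha\beta\gamma=0$. Writing $\Nm$ for the norm, we have $\Delta(\sum t_ie_i)=(\alpha^3+\beta^3+\Nm\gamma)t_0t_1t_2$. So the conditions are $\alpha\ne\beta$ and $\alpha^3+\beta^3+\Nm\gamma\neq0$. The only freedom in the basis is $e_0\mapsto ge_j$. This multiplies $\alpha$ and $\beta$ by $\Nm g$ and replaces $\gamma$ by $g^3\gamma^{p^j}$. There are two families.
\begin{itemize}
\item[(Ia)] $\gamma=0$ and $(\alpha:\beta)\ne(1:\pm1)$. This gives $p-1$ algebras, with $\Gamma=\F_{p^3}^*\rtimes C_3$.
\item[(Ib)] $\gamma=1$ and $(\alpha,\beta)=(t,0)$ or $(0,t)$ with $t\ne0,-1$. This gives $2(p-2)$ algebras, with $\Gamma=F^*\times C_3$, where $C_3$ acts by the regular representation.
\end{itemize}

\emph{Case II: $z^2=0$ for some $z\ne0$.} Write $V=Fz\oplus H$. The form $f$ is determined by the restrictions $B$ of $M(z)$ and $C$ of $f$ to $H$. Here $C$ is symmetric, and $B$ is nondegenerate by $(*)$. Write $B(v,v')=\det(\tau v,v')$ with $\tau\in GL(H)$. For $0\ne v\in H$, expansion along the row and column of $z$ shows that $\Delta(tz+v)=0$ exactly when
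\[
t\det(\tau^2v,\tau^{-1}v)+C(v,\tau v,\tau^{-1}v)=0.
\]
At a solution, $(tz+v)^2=0$. Then $B(v,v)=0$, so $v$ is an eigenvector of $\tau$ and the coefficient of $t$ vanishes. That coefficient must therefore vanish for every $v$, since otherwise we could solve for $t$. Hence $\tau^3$ is scalar, and we normalize the form $\det$ so that $\tau^3=1$. Any such $\tau$ has nonzero trace, which ensures $f_-\neq0$.

Put $h(v)=C(v,\tau v,\tau^2v)$. If $h$ has a nontrivial zero, then $V$ contains a plane of vectors of square zero. If it has none, then $(*)$ holds, $f_+\neq0$, and the line $Fz$ is unique. The forms $B$ and $C$ may be scaled independently. Replacing $H$ by $\{v+l(v)z: v\in H\}$, where $l\in H^*$, adds
\[
l(a)B(b,c)+l(b)B(c,a)+l(c)B(a,b)
\]
to $C(a,b,c)$. There are three subcases.

(IIa) There is a plane $\Pi=Fy+Fz$ of vectors of square zero. Then $f_+(\Pi,\Pi,V)=0$. Take $x\notin\Pi$ and rechoose $y,z$ so that $f_+(x,x,z)=0$. Put $c_0=f_+(x,x,x)$ and $c_1=f_+(x,x,y)$. Now $\tau=1$ and $h(sx+ty)=s^2(c_0s+3c_1t)$. Since $f_+\ne0$, no vector outside $\Pi$ has square zero. So $c_0\ne0$ and $3c_1=0$. These conditions suffice for $(*)$, because zero divisors in $V$ then lie in $\Pi$, where $ab=[a,b]/2$.

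We obtain one algebra with $(c_0,c_1)=(1,0)$. Its group consists of the maps preserving $\Pi$ that act on $V/\Pi$ by some $t$ and on $\Pi$ with determinant $t^2$. For $p=3$ there is one more algebra, with $(c_0,c_1)=(1,1)$. Its group is generated by $-1$ and the unitriangular group of the flag $Fz\subset\Pi$.

(IIb) The form $h$ has no nontrivial zero and $\tau=1$. Then $p\ne3$, since in characteristic three $C(v,v,v)$ is the cube of a linear form. The cubic $h$ is irreducible, is independent of $H$, and determines $C$. The group $PGL_2(F)$ acts simply transitively on $\F_{p^3}\setminus F$. So there is one algebra, with $\Gamma=\operatorname{Hom}(H,Fz)\rtimes(F^*\times C_3)$.

(IIc) The form $h$ has no nontrivial zero and $\tau\ne1$. If $p\ne3$, identify $H$ with $F[\tau]=\F_{p^2}$. A unique change of $H$ removes the mixed coefficients of $C$ in an eigenbasis of $\tau$. Then $C(a,b,c)=\Tr(\gamma abc)$ and $h(v)=\Tr(\gamma v^3)$. Elements of trace zero are cubes, since their squares lie in $F$. So the condition is that $\gamma$ is a noncube. The centralizer of $\tau$ multiplies $\gamma$ by arbitrary nonzero cubes. There are thus two algebras, with $\Gamma$ as in (Ib).

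If $p=3$, take $\tau x=x+y$ and $\tau y=y$, and let $c_i$ be the value of $C$ on $x^{3-i}y^i$. Then
\[
h(sx+ty)=c_3(t^3-s^2t)+(c_0-c_2)s^3,
\]
so the conditions are $c_3\ne0$ and $c_0\neq c_2$. Changing $H$ alters only $c_1$, by a nonzero multiple of $l(y)$. The centralizer of $\tau$ is $\{\pm\tau^k\}$, and $\tau^k$ adds $kc_3$ to $c_2$. There are again two algebras, given by $(c_0,c_1,c_2,c_3)=(\pm1,0,0,1)$. For both, $\Gamma$ is generated by $-1$ and the transvection $x\mapsto x+z$.

\emph{The orbits.} A scalar $t$ acts on $W\oplus U$ by $(t^2,t^3)$, so there are two orbits with $W$-component zero. The stabilizer of a nonzero $w\in W$ acts on $U$ through $\pm1$, with one exception. Each such orbit in $W$ thus contributes $(p+1)/2$ orbits in $W\oplus U$.

The exception is (IIa) with $c_1=0$. There the complement of the invariant line of $W$ is a single orbit. Its stabilizers are transitive on $U\setminus0$, so it contributes 2. The invariant line contains two nonzero orbits.

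In (Ia), $g\in\F_{p^3}^*$ acts on $W\cong\F_{p^3}$ by $\Nm(g)/g$. This map has kernel $\pm1$, so there are two nonzero orbits. For the group in (Ib), the line fixed by $C_3$ contains two nonzero orbits, and $\Gamma/\{\pm1\}$ acts freely on its complement. In (IIb), the functionals not vanishing on $z$ form two orbits, and $(F^*/\{\pm1\})\times C_3$ acts freely on the other nonzero functionals. For $p=3$, the unitriangular group has 6 nonzero orbits, and the transvection has $8+6$. This gives the following table.
\[
\begin{array}{l|c|c|c}
\text{case}&\text{algebras}&\text{orbits on }W\setminus0&\text{rings per algebra}\\\hline
\text{Ia}&p-1&2&p+3\\
\text{Ib}&2(p-2)&2+2p(p+1)/3&p+3+p(p+1)^2/3\\
\text{IIa},\ c_1=0&1&3&p+5\\\hline
\text{IIb},\ p\ne3&1&2+2(p+1)/3&p+3+(p+1)^2/3\\
\text{IIc},\ p\ne3&2&2+2p(p+1)/3&p+3+p(p+1)^2/3\\\hline
\text{IIa},\ c_1=1,\ p=3&1&6&14\\
\text{IIc},\ p=3&2&14&30
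\end{array}
\]
For $p=3$ the total is $12+44+8+14+60=138$. For $p\ne3$ the first five rows give the stated polynomial.
\end{proof}

For the last type we begin by finding the quadratic relations.

\begin{lemma}\label{lem_2221}
Let $R$ have type $(2,2,2,1)$. Then $V\otimes\F_{p^2}$ has a basis of conjugate vectors $x,y$ with $x^2=y^2=0$ in $G\otimes\F_{p^2}$. Moreover, there is $\lambda\in F$ with $ua=\lambda au$ for all $a\in J$ and $u\in J^3$.
\end{lemma}
\begin{proof}
Let $(a,b,c)$ be a witness. Suppose first that $\dim\bar V=1$. By Lemma \ref{lem_top}(a), we may rotate so that $c\in P$. Since $[b,a]c\ne0$, the vectors $a,b$ are independent in $V$. We have $c\notin J^2$, since otherwise this product would depend only on $a,b$ modulo $P$. If $a\in P$, then $abc=t\,cbc$ and $bac=t\,bcc$ for a scalar $t$, which is impossible. Similarly $b\notin P$. So $a,b,c$ are pairwise independent in $V$.

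Put $\Sigma=J^3\cap\ann J$ and $L=J^2\cap\ann J^2$. Both $\Sigma$ and $L/\Sigma$ are two-dimensional, and multiplication gives a product $V\times L/\Sigma\to\Sigma$. The span of its values contains $J^4$. If that span were $J^4$, then $a^2(c-ta^2)=0$ for some $t$, and so $ca^2\in J^4$. All cubic monomials in $a,c$ except $a^3$ would then lie in $J^4$, contrary to $d_3=2$. So the values span $\Sigma$.

The vectors $a,b,c$ kill $bc,ca,a^3$, respectively. These are nonzero in $L/\Sigma$: the first two by the argument of Proposition \ref{prop_short}(b), and the last because $a^4\ne0$. By Lemma \ref{lem_pencil}(b), $V$ kills a nonzero vector of $L/\Sigma$. That vector and $a^3$ form a basis, so $cL=0$. But $[b,a]\in L$, a contradiction. Hence $\bar V=V$, and Lemma \ref{lem_top}(b) supplies $\lambda$.

It follows that the plane of quadratic relations is not of the form $v\otimes V$ or $V\otimes v$. By the normal form for a pencil of $2\times2$ matrices, over $\F_{p^2}$ the relations are
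\[
v_1w_1=v_2w_2=0\qquad\text{or}\qquad v_1w_1=v_1w_2+v_2w_1=0,
\]
where $(v_i)$ and $(w_i)$ are bases. In the first case $v_iVw_j$ is zero unless $w_i$ and $v_j$ are proportional, and it is always at most one-dimensional. Since $d_3=2$, the relations are $xy=yx=0$ or $x^2=y^2=0$. In the second case, independence of $v_1$ and $w_1$ would give relations $xy=0$ and $x^2=ty^2$ with $t\neq0$, which force $U=0$. So the relations are $y^2=0$ and $yx=\mu xy$ with $\mu\ne0$, and they are defined over $F$. It remains to exclude three possibilities.

Suppose $G$ is commutative. Then $[J,J]\subseteq J^3$ and $[J,J^2]\subseteq J^4$, so $a,b,c$ are pairwise independent in $V$. As $d_3=2$, the quadratic relation of $G$ divides $abc$ in the polynomial ring. After a rotation we have $ab\in J^3$, so $ab$ is central. This gives $a[a,b]=[a,b]b=0$. Hence $[a,b]J=0$, a contradiction.

Suppose $y^2=0$ and $yx=\mu xy$ in $G$, with $\mu\ne1$. Then $x^3y\neq0$ and $\lambda=\mu$. Choose a lift $w$ of $xy$ with $yw=0$, and $u\in J^3$ with $yu=-x^2w$. Then $(y+x^2)(w+u)=0$, but the reverse product is $(\mu^2-\mu)x^3y\ne0$.

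Suppose $x^2=y^2=0$ in $G$ for a basis $x,y$ of $V$ itself. Then $x(xy+u)=0$ for some $u\in J^3$, whereas $(xy+u)x\notin J^4$.
\end{proof}

\begin{proposition}\label{prop_2221}
There are $54$ rings of type $(2,2,2,1)$ if $p=3$, and $(2p^3+3p^2+9p+10)/2+\eta$ if $p\equiv2\pmod3$.
\end{proposition}
\begin{proof}
Put $E=\F_{p^2}$. Let $\mathcal O$ be the unramified quadratic extension of the $p$-adic integers, and regard elements of $E$ as Teichm\"uller representatives in $\mathcal O$. A bar denotes conjugation on $\mathcal O\otimes R$. Lift the vectors of Lemma \ref{lem_2221} to $x$ and $y=\bar x$. Then $G\otimes E$ has basis
\[
1,\ x,\ y,\ xy,\ yx,\ xyx,\ yxy,\ s=xyxy.
\]
We have $\bar s=yxyx=\lambda s$, so $\lambda=\pm1$.

For either sign, every ring with this associated graded ring is reversible. Indeed, both coordinates of a nonzero element of $V$ or $W$ are nonzero, so Lemma \ref{lem_crit} applies. Every such ring is also nonsymmetric, since $ab$ and $ba$ are independent for some $a,b\in V$ and the product $W\times W\to J^4$ is nondegenerate.

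Write $x^2=\alpha yxy+\beta xyx+\gamma s$. Adding a multiple of $xy$ to $x$ makes $\beta=0$. Since $x$ commutes with $x^2$, we have $\alpha(1-\lambda)=0$. Adding $t\,yxy$ to $x$ changes $\gamma$ by $(1+\lambda)t$. The element $Z=xy+yx$ is central, and its class spans the central part of $W$. We therefore reach one of the normal forms
\[
\begin{array}{llll}
\lambda=1:&x^2=\alpha yxy,&p=aZ+b\,xyx+\bar b\,yxy+cs,&\bar c=c,\\
\lambda=-1:&x^2=\gamma s,&p=aZ+cs,&\bar c=-c,
\end{array}
\]
where now $a\in F$ and $\alpha,\gamma,b,c\in E$.

Each choice of parameters gives exactly one ring. Take the free $\mathcal O$-module on the eight monomials. Prescribe $x^2$ as above and $y^2$ by conjugation, and keep all other products of basis elements as in the graded algebra. Associativity needs checking only on triples from $\{x,y\}$, where it follows from $\alpha(1-\lambda)=0$. The fixed ring $\mathcal A$ of conjugation is free of rank 8 over the $p$-adic integers. The prescribed expression $\pi$ for $p$ is central and nilpotent in $\mathcal A$. So multiplication by $p-\pi$ has determinant $p^8$. The ring $\mathcal A/(p-\pi)$ therefore has order $p^8$ and associated graded ring $G$, and it maps onto any ring with these parameters.

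Any two choices of $x$ differ by interchanging $x$ and $y$, scaling by $E^*$, and adding terms of degree at least two. To preserve $\beta=0$, the added quadratic term must be a multiple of $[x,y]$. It can then be removed by an inner automorphism of $R$, which does not affect the parameters. Adding $t\,xyx+t'yxy$ changes $x^2$ by $(1+\lambda)t's$ and changes $Z$ by $(1+\lambda)(t+\bar t)s$. Thus, among normal forms, the only effect of higher terms is to change $c$ arbitrarily when $\lambda=1$ and $a\neq0$. In that case we set $c=0$.

The isomorphism classes are now the orbits of $E^*\rtimes C_2$ on the parameters. Here $C_2$ conjugates all parameters, and $g\in E^*$ acts by
\[
(\alpha,\gamma,a,b,c)\mapsto\bigl(g^{-1}\bar g^2\alpha,\ \bar g^2\gamma,\ g\bar g\,a,\ g^2\bar g\,b,\ (g\bar g)^2c\bigr).
\]
The map $g\mapsto g^2\bar g$ is bijective. The kernel of $g\mapsto g^{-1}\bar g^2$ has order $m=\gcd(3,p+1)$ and consists of elements of norm one. The next table counts the $E^*$-orbits and those among them fixed by conjugation. In the first two rows, the summands correspond to $b\neq0$, to $b=0\ne\alpha$, and to $b=\alpha=0$. In the last row they correspond to $\gamma\ne0$, to $\gamma=0\neq a$, and to $\gamma=a=0$.
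\[
\begin{array}{l|c|c}
&E^*\text{-orbits}&\text{fixed orbits}\\\hline
\lambda=1,\ a\neq0&p^2(p-1)+m(p-1)+1&p(p-1)+(p-1)+1\\
\lambda=1,\ a=0&p^3+mp+3&p^2+p+3\\
\lambda=-1&2p^2+p+3&(p+1)+1+(1+2\eta)
\end{array}
\]
The term $2\eta$ appears because the two orbits with only $c\ne0$ are fixed by $c\mapsto-c$ exactly when $-1$ is a square in $F$. The number of rings is half the sum of all six entries, namely
\[
\tfrac12\bigl(2p^3+3p^2+3p+m(2p-1)+13\bigr)+\eta.
\]
Finally, $m=1$ for $p=3$, and $m=3$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_class}]
A ring of least $p$-power order among the reversible nonsymmetric rings is local, since it has a nonsymmetric local factor. By Theorem \ref{thm_order}, its order is at most $p^8$ and at least $q^6$. So $q=p$, and the same theorem gives its order and the possible types. Propositions \ref{prop_231}, \ref{prop_232}, \ref{prop_331} and \ref{prop_2221} count the rings of each type.
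\end{proof}

\section{Examples of Minimal Rings}\label{sect_ex}
These examples rely only on Lemma \ref{lem_crit}. Over prime fields, the existence of examples of orders $p^7$ and $p^8$ is part of the result of Moore and Szabo.

\begin{example}\label{ex_trace}
Let $E/F$ be an extension of finite fields of degree $n\geq2$, with trace $\Tr$. Let $K\geq3$, and let $\sigma\ne1$ be an automorphism of $E$ with $\sigma^K=1$. It need not fix $F$ pointwise. In the skew polynomial ring $E[t;\sigma]$, take the subring $F+Et+Et^2+\cdots$ and factor out $(\ker\Tr)t^K+Et^{K+1}+\cdots$. The result is a local ring of type $(n,\dots,n,1)$.

For $i+j=K$ we have $\Tr(b\sigma^j(a))=\sigma^j\Tr(a\sigma^i(b))$, so the ring is reversible. There is $g\in E$ with $g$ and $\sigma(g)$ independent over $F$. Otherwise, comparing $g$ with $1+g$ would show that $\sigma$ fixes every $g\notin F$, and so $\sigma=1$. Choose $h$ with $\Tr(g\sigma^2(h))=0\ne\Tr(\sigma(g)\sigma^2(h))$. Then $(gt,t,ht^{K-2})$ is a witness.

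If $\sigma$ generates the Galois group of $E/F$, the choices $(n,K)=(3,3)$ and $(2,4)$ give types $(3,3,1)$ and $(2,2,2,1)$ for every $q$. If $q$ is a cube, take $n=2$, $K=3$ and $\sigma$ of order three. This gives type $(2,2,1)$ and order $q^6$.
\end{example}

\begin{example}\label{ex_quantum}
For a primitive cube root of unity $\omega\in F$, let
\[
Q_\omega=F\langle x,y\rangle/(yx-\omega xy,\ x^3,\ xy^2,\ y^3).
\]
It has basis $1,x,y,x^2,xy,y^2,x^2y$ and type $(2,3,1)$. The quadratic relation has rank two, so products of nonzero linear forms are nonzero. Also $wv=\omega vw$ for $v\in V$ and $w\in W$. Hence $Q_\omega$ is reversible. The triple $(x+y,\ x-\omega y,\ x)$ is a witness, since its two products are $0$ and $(\omega-1)x^2y$.
\end{example}

\begin{example}\label{ex_szabo}
Let $V=Fa\oplus Fb$, $W=V^{\otimes2}/F(a^2+ba+b^2)$ and $U=F[T]/(T^2+T+1)$. Define the cubic products by $a^3=b^3=0$ and
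\[
a^2b=-bab=1_U,\qquad aba=-ab^2=T,\qquad ba^2=-b^2a=T^2.
\]
They kill the left and right multiples of the quadratic relation. So $F\oplus V\oplus W\oplus U$ is a graded algebra of type $(2,3,2)$. The relation has rank two and $wv=T(vw)$, so the algebra is reversible. It is nonsymmetric, because $ab(a+b)=0$ and $ba(a+b)=T^2-1\ne0$. For $F=\F_2$ this is the nonduo ring of \cite[Example 4.1]{szabo}.
\end{example}

Together with \cite{go}, Theorem \ref{thm_class} identifies the minimal rings for every prime. When $q$ is not prime, Theorem \ref{thm_order} gives the order and the types of the minimal rings with residue field $\F_q$, but we have not counted their isomorphism classes.

\begin{thebibliography}{10}

\bibitem{atv}
M.~Artin, J.~Tate and M.~Van den Bergh.
\newblock Some algebras associated to automorphisms of elliptic curves.
\newblock In {\em The Grothendieck Festschrift, Vol.~I}, pages 33--85. Birkh\"auser, 1990.

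\bibitem{cohn}
P.~M. Cohn.
\newblock Reversible rings.
\newblock {\em Bull. London Math. Soc.}, 31:641--648, 1999.

\bibitem{erdmann}
K.~Erdmann.
\newblock {\em Blocks of Tame Representation Type and Related Algebras}.
\newblock Lecture Notes in Mathematics 1428. Springer, 1990.

\bibitem{grau}
J.~M. Grau Ribas.
\newblock A family of ring classes between symmetric and reversible rings.
\newblock arXiv:2612.46269.

\bibitem{go}
J.~M. Grau Ribas and A.~M. Oller-Marc\'en.
\newblock All unital reversible nonsymmetric rings of order 256.
\newblock arXiv:2611.19962.

\bibitem{lambek}
J.~Lambek.
\newblock On the representation of modules by sheaves of factor modules.
\newblock {\em Canad. Math. Bull.}, 14:359--368, 1971.

\bibitem{marks}
G.~Marks.
\newblock Reversible and symmetric rings.
\newblock {\em J. Pure Appl. Algebra}, 174:311--318, 2002.

\bibitem{ms}
I.~Mori and S.~P. Smith.
\newblock The classification of 3-Calabi--Yau algebras with 3 generators and 3 quadratic relations.
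\newblock {\em Math. Z.}, 287:215--241, 2017.

\bibitem{ragh}
R.~Raghavendran.
\newblock Finite associative rings.
\newblock {\em Compositio Math.}, 21:195--229, 1969.

\bibitem{szabo}
S.~Szabo.
\newblock Minimal reversible nonsymmetric rings.
\newblock arXiv:1710.07338.

\end{thebibliography}

\end{document}
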